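\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{Wandering domains of tame rational maps on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivan's no wandering domains theorem has two harmless exceptions over a
non-archimedean field. One comes from periodic points of type II and the
other from enlarging the field. Benedetto and Trucco showed, under
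discreteness hypotheses on the field, that nothing else can happen in residue
characteristic zero. We prove that this fails for general fields. Over every
algebraically closed, spherically complete field of residue characteristic
different from $2$, and in every degree $d\ge4$, there is a non-empty open set
of rational maps having a wandering Fatou component whose boundary is a
non-preperiodic point at which the Julia set has infinitely many branches.
These maps are tame if the residue characteristic is $0$ or exceeds $d$. In
degree four the tame examples can be chosen with no critical point in the
Julia set.
\end{abstract}

\maketitle
\tableofcontents

\section{Notation and main results}

Let $K$ be an algebraically closed field that is complete for a non-trivial
real valuation $v$. We write $\tilde K$ for its residue field and $p\ge0$ for
the characteristic of $\tilde K$. The set $\Rat_d(K)$ of rational maps
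$\PP^1\to\PP^1$ of degree $d\ge2$ is topologized by the coefficients.

A map $f\in\Rat_d(K)$ acts on the Berkovich projective line and divides it
into a Julia set $J(f)$ and a Fatou set. A \emph{wandering domain} is a
connected component of the Fatou set that is not preperiodic. The map is
\emph{tame} if none of its local degrees on the Berkovich line is divisible by
$p$. This is automatic when $p=0$ or $p>d$.

A \emph{direction} at a point $\xi$ of the Berkovich line is a connected
component of the complement of $\xi$. We call it a \emph{Julia direction} if
it meets $J(f)$.

\begin{definition}
A \emph{wandering branch point} of $f$ is a non-preperiodic point
$\xi\in J(f)$ such that $f^m(\xi)$ has at least three Julia directions for
every $m\ge0$. A wandering domain is \emph{essential} if its boundary consists
of one wandering branch point.
\end{definition}

\begin{remark}
Complex rational maps have no wandering domains \cite{Su}. Over $K$ there are
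two familiar ways to get them, and the definition excludes both. First, a
direction at a periodic point of type II may have infinite orbit under the
reduced map \cite{B3}. Second, a non-preperiodic Julia point of type III or IV
becomes a point of type II over a larger field, and the new directions are
wandering domains. This happens for Latt\`es maps whose Julia set is a
segment. Such a point has at most two Julia directions.
\end{remark}

The analogue of Sullivan's theorem for tame maps would thus be a negative
answer to the following question.

\begin{question}
Can a tame rational map have an essential wandering domain?
\end{question}

\begin{remark}
The answer is negative in the cases that we know to have been treated.
Benedetto proved that a map over a finite extension of $\QQ_p$ without wild
recurrent critical points in its Julia set has no wandering domain in
$\PP^1(\CC_p)$ \cite{B1}. For maps defined over a discretely valued field of
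residue characteristic zero, acting over its completed algebraic closure, he
proved that all wandering domains come from periodic points of type II
\cite{B3}. Trucco \cite{Tr} reached the same conclusion for tame polynomials
over fields in which the elements algebraic over a discretely valued subfield
are dense. Benedetto also found $p$-adic polynomials with wandering domains
\cite{B2}, but these depend on the wild ramification of $z^p$.
\end{remark}

Our main result is that the answer is positive in general. Recall that $K$ is
\emph{spherically complete} if every decreasing sequence of discs in $K$ has a
common point.

\begin{theorem}\label{main}
Suppose that $K$ is spherically complete and that $p\ne2$. For every $d\ge4$
there is a non-empty open subset of $\Rat_d(K)$ whose members $f$ have the
following properties.
\begin{itemize}
\item[(a)] There is a non-preperiodic point $\xi\in J(f)$ of type II such that
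every $f^m(\xi)$ has infinitely many Julia directions.
\item[(b)] Some direction at $\xi$ is a wandering domain. It is essential, and
its points are not attracted to any periodic orbit in the Berkovich line.
\end{itemize}
\end{theorem}

The theorem applies to the Hahn series field $\CC(\!(t^{\QQ})\!)$ and to
spherical completions of $\CC_p$ for odd $p$, all of which have value group
$\QQ$. It also applies to the complex Robinson fields, over which the limits
of degenerating sequences of complex rational maps are defined; see
\cite{FG}.

In degree four the examples are explicit except for one coefficient, and they
are hyperbolic in the sense that the Julia set contains no critical point.

\begin{theorem}\label{quartic}
Suppose that $K$ is spherically complete and that $p\ne2,3$. Scale $v$ so that
it takes the value $1$, and choose $t,s,a\in K$ with
\begin{equation}\label{constants}
 v(t)=1,\qquad v(s)=\tfrac7{12},\qquad v(a)=1-\e,\qquad\text{where}\quad
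 \e=2^{-24}\bigl(\tfrac7{12}+2^{-11}\bigr).
\end{equation}
There is an element $b\in K$ such that the tame map
\begin{equation}\label{family}
 f_b(z)=\frac{z+bt}{z^3+t}+\frac{asz}{1+sz},
\end{equation}
and every quartic map sufficiently close to it, satisfies (a) and (b) of
Theorem~\ref{main} and has all of its critical points in the Fatou set.
\end{theorem}

\begin{remark}
The complex counterpart of a wandering branch point is a wandering Julia
component all of whose images have at least three complementary components.
There are none for geometrically finite maps \cite{PT} or for cubic maps
\cite{CPY}, and the general problem is stated in \cite{GXY}. We do not settle
the complex problem. Nor do we treat degrees $2$ and $3$, or fields such as
$\CC_p$ that are not spherically complete.
\end{remark}

The proof follows the orbits of the two points $0$ and $a$. They return
alternately to circles $v(z)=-x_n$, where $x_n$ decreases to $0$, and the
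Berkovich point attached to each circle is mapped to the next one by
shadowing one of the two orbits. Each return is arranged by a small change of
$b$.

\begin{remark}
Selecting a parameter from nested discs is the method of Benedetto \cite{B2}.
The idea of letting two critical orbits take turns in moving a branch point
goes back to the wandering triangles of Blokh and Oversteegen \cite{BO}. That
two critical orbits are necessary in the complex problem above is shown in
\cite[Corollary~2.1]{CPY}. Degenerating sequences with many \emph{periodic}
branch points, in the form of non-monomial rescaling limits, were built by
Arfeux and Cui \cite{AC} and by Luo \cite{Lu}.
\end{remark}

We end this section with notation for discs. For $c\in K$ and $r\in v(K^*)$,
put
$$
 D(c,r)=\{z\in K:v(z-c)>r\},\qquad S(c,r)=\{z\in K:v(z-c)=r\}.
$$
A \emph{disc} always means a set $B=D(c,r)$, and $r(B)=r$ is its
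\emph{level}. Smaller discs have larger levels. The \emph{cells} of the circle
$S(c,r)$ are the discs $D(z,r)$ with $z\in S(c,r)$. If $0\notin B$, then $v$
has a constant value $v(B)$ on $B$, and we call $r(B)-v(B)$ the
\emph{relative level} of $B$. The disc $D(c,r)$ is the set of $K$-points of a
direction at a point $\zeta(c,r)$ of type II.

We use the following standard facts about a non-constant rational map $\phi$;
see \cite[Chapters 3, 7 and 8]{B4}.
\begin{itemize}
\item[(F1)] Suppose that $\phi$ has no pole in a disc $B$, and that
$v(\phi(z)-\phi(w))-v(z-w)$ has a constant value $\lambda$ for $z\ne w$ in
$B$. Then $B'=\phi(B)$ is a disc of level $r(B)+\lambda$. We say that $\phi$
maps $B$ \emph{isomorphically} onto $B'$. In this case $\phi$ also maps the
Berkovich disc of $B$ onto that of $B'$, and boundary point to boundary point.
For $z\ne c$ in $B$, the quotient $(\phi(z)-\phi(c))/(\phi'(c)(z-c))$ has
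residue $1$.
\item[(F2)] Suppose that $\phi$ maps $B$ isomorphically onto $B'$. If a
rational map $\psi$ has no pole in $B$ and $\inf_Bv(\psi-\phi)>r(B')$, then
$\psi$ does the same.
\item[(F3)] The map $\phi$ induces a surjection $\phi_*$ from the directions
at $\xi$ to the directions at $\phi(\xi)$, and $\phi(U)\supset\phi_*U$.
\item[(F4)] If $\deg\phi\ge2$, then $J(\phi)$ is closed and totally invariant.
It contains $\zeta(0,0)$ if the reduction of $\phi$ has degree at least $2$. A
Berkovich disc whose forward images stay in one fixed disc lies in the Fatou
set.
\end{itemize}

\section{The maps $f_b$ and $g_b$}

In this section we replace $f_b$ by a simpler map that is defined piecewise,
and we show that the two maps move certain discs in the same way. From now on
$p\ne2$, the valuation and the quantities $t,s,a,\e$ are as in
\eqref{constants}, and
$$
 \eta=2^{-8},\qquad \delta=\tfrac1{20}.
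$$
A \emph{parameter} is an element $b\in K$ with $v(b)\ge-\e$. Consider the
three disjoint regions
\begin{align*}
 A&=\{z\in K:-\tfrac12-\eta<v(z)<\tfrac7{24}+\eta\},\\
 P&=\{z\in K:-\tfrac7{12}-\eta<v(z)<-\tfrac7{12}\},\\
 O&=\{z\in K:v(z)>1-\eta\},
\end{align*}
and for a parameter $b$ define
$$
 g_b(z)=\begin{cases}
 z^{-2}&\text{if }z\in A,\\
 asz/(1+sz)&\text{if }z\in P,\\
 b+z/t&\text{if }z\in O.
 \end{cases}
$$

\begin{definition}
A rational map $f$ \emph{follows} $g_b$ if it has no pole in $A\cup P\cup O$
and
$$
 v(f/g_b-1)>\delta\ \text{ on }A\cup P,\qquad v(f-g_b)>\delta\ \text{ on }O.
$$
\end{definition}

\begin{proposition}\label{follow}
Let $b$ be a parameter.
\begin{itemize}
\item[(a)] The map $f_b$ has degree $4$, and all maps in some neighborhood of
$f_b$ in $\Rat_4(K)$ follow $g_b$.
\item[(b)] For every $d\ge4$, the maps that follow $g_b$ include a non-empty
open subset of $\Rat_d(K)$.
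\end{itemize}
\end{proposition}

\begin{proof}
The roots of $z^3+t$ have valuation $1/3$, so they differ from $-bt$ and
$-1/s$. Hence $f_b$ has four poles counted with multiplicity, all finite and
all outside the three regions. On $A$ we have
$$
 \frac{f_b}{g_b}=\frac{1+bt/z}{1+t/z^3}+\frac{asz^3}{1+sz}.
$$
Here $v(sz)>0$, and the numbers
$$
 v(bt/z)>\tfrac{17}{24}-\eta-\e,\qquad v(t/z^3)>\tfrac18-3\eta,\qquad
 v(asz^3)>\tfrac1{12}-3\eta-\e
$$
all exceed $\delta$. On $P$ we have $v(g_b)=1-\e$ and
$v(f_b-g_b)=-2v(z)>7/6$. On $O$ we have
$$
 f_b-g_b=-g_b\cdot\frac{z^3/t}{1+z^3/t}+\frac{asz}{1+sz},
$$
and both terms have valuation greater than $1$, because $v(g_b)>-\eta$ there.
Thus $f_b$ follows $g_b$.

Since $v(g_b)<2$ on $A\cup P$, the property of following $g_b$ survives any
perturbation that has valuation at least $3$ on $A\cup P\cup O$. These regions
are bounded. So for $d>4$ the map $f_b+\lambda z^{d-4}$, which has degree $d$,
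follows $g_b$ if $\lambda\ne0$ has large valuation. Finally, a small change in
the coefficients of an element of $\Rat_d(K)$ changes its values uniformly
little in the chordal metric. A map that follows $g_b$ is bounded on the three
regions, so all nearby maps follow $g_b$ as well.
\end{proof}

Every disc $B$ contained in one of the three regions is mapped isomorphically
onto a disc by $g_b$. On $O$ this is clear. On $A$ it follows from
$$
 z^{-2}-w^{-2}=(w-z)(w+z)/(zw)^2,
$$
since $v(w+z)=v(z)$ for $z,w\in B$. This is where we use $p\neq2$. The same
formula shows that $g_b(B)$ and $B$ have equal relative levels. If
$B\subset P$ and $v(B)=-\frac7{12}-h$, we write
\begin{equation}\label{onP}
 g_b(z)=a-\frac a{1+sz}.
\end{equation}
It follows that $g_b(B)\subset S(a,1-\e+h)\subset O$, and that the relative
level increases by $h<\eta$.

\begin{definition}
A \emph{$b$-chain} from $B_0$ to $B_\ell$ is a sequence of discs
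$B_0,\dots,B_\ell$ such that, for each $i<\ell$, the disc $B_i$ lies in one of
$A$, $P$, $O$ and $g_b(B_i)=B_{i+1}$. An index $i\ge1$ is \emph{marked} if
$B_{i-1}\subset O$. The \emph{depth} of the chain is the maximum of $r(B_i)$
over the marked indices, or $-\infty$ if there are none. The chain is
\emph{regular} if exactly one marked index attains this maximum.
\end{definition}

The marked indices are the steps at which the parameter enters. Two chains can
be joined if the first ends where the second begins. A chain can also be
\emph{restricted} to a disc $B_0'\subset B_0$ by taking the successive images
of $B_0'$. By (F1), restriction raises every level by $r(B_0')-r(B_0)$. It
therefore raises the depth by that amount and preserves regularity.

\begin{lemma}\label{shadow}
Let $f$ follow $g_b$, and let $B_0,\dots,B_\ell$ be a $b$-chain of depth less
than $\eta$. Assume that $B_0$ lies in $O$ or is a cell of a circle centered
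at $0$. Then $f$ maps $B_{i-1}$ isomorphically onto $B_i$ for
$1\le i\le\ell$.
\end{lemma}

\begin{proof}
If $i$ is marked, then $r(B_i)<\eta<\delta$ and (F2) applies.

Consider a maximal run of unmarked steps. It starts either at a cell $B_0$,
which has relative level $0$, or at a disc $B_j$ with $j$ marked. In the
second case $v(B_j)>-\eta$ and $r(B_j)<\eta$, so the relative level is less
than $2\eta$. Steps from $A$ preserve the relative level. A step from $P$ adds
less than $\eta$ and ends the run, since it leads into $O$. Hence for every
unmarked $i\ge1$ we have
$$
 r(B_i)<v(B_i)+3\eta<v(B_i)+\delta.
$$
On $B_{i-1}$ we have $v(f-g_b)>v(B_i)+\delta$, so (F2) applies again.
\end{proof}

The next lemma leads from circles near the unit circle to circles around $0$
and $a$. To treat both targets at once, put
$$
 (c_n,\alpha_n)=\begin{cases}(0,\,1-\e)&\text{if $n$ is odd},\\
 (a,\,\tfrac7{12})&\text{if $n$ is even}.\end{cases}
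$$

\begin{lemma}\label{passage}
Let $n,k\ge1$ with $k\equiv n\pmod2$. Let $h$ be rational with $0\le h<\eta$,
and assume $h>0$ if $n$ is even. Put $x=2^{-k}(\alpha_n+h)$. Every cell of
$S(0,-x)$ begins a chain, independent of $b$ and without marked indices, that
ends at a cell of $S(c_n,1-\e+h)$. Its length is $k$ if $n$ is odd and $k+1$
if $n$ is even. The resulting map on cells is the one induced by
$$
 z\longmapsto c_n+\kappa z^{-2^k}
$$
for a constant $\kappa\in K^*$. In particular it is surjective.
\end{lemma}

\begin{proof}
Applying $z\mapsto z^{-2}$ repeatedly to a cell of $S(0,-x)$ gives cells of
the circles $S(0,r_i)$, where $r_i=-(-2)^ix$.

If $n$ is odd, then $r_k=1-\e+h$. The earlier values lie between $-r_k/2$ and
$r_k/4$, so the earlier circles lie in $A$. We take $\kappa=1$.

If $n$ is even, then $r_k=-\frac7{12}-h$, so $S(0,r_k)\subset P$. The earlier
values lie between $r_k/4$ and $-r_k/2=\frac7{24}+\frac h2$, so again the
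earlier circles lie in $A$. By \eqref{onP}, one more step gives the assertion
with $\kappa=-a/s$.
\end{proof}

We call the chains of Lemma~\ref{passage} \emph{passages}.

\section{The sequences $h_n$ and $x_n$}

Here we fix the levels of all the discs in the construction. The numbers $y_i$
below will correspond to detours made by the orbits of $0$ and $a$. These
detours provide enough freedom to keep every level rational, so that no
assumption on the value group is needed.

\begin{proposition}\label{numbers}
Let $k_n=3n+21$. There are rational numbers $h_0=h_1=0$, $h_2=2^{-11}$,
$h_3,\dots$ such that, with
$$
 \gamma_n=\alpha_n+h_n\qquad\text{and}\qquad x_n=2^{-k_n}\gamma_{n+1},
$$
the following statements hold for all $n\ge1$.
\begin{itemize}
\item[(a)] $2^{-n-10}\le h_{n+1}-h_{n-1}\le2^{-n-9}$.
\item[(b)] There are numbers $y_1,\dots,y_q\in(0,x_n)$, each of the form
$2^{-k}\gamma_n$ with $k\ge1$ and $k\equiv n\pmod 2$, such that
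\begin{equation}\label{budget}
 h_{n+1}-h_{n-1}=\sum_{i=1}^q(x_n-y_i)+(x_n-x_{n+1}).
\end{equation}
\end{itemize}
\end{proposition}

\begin{remark}
The choice of $h_2$ gives $x_1=\e$. Summing the inequalities in (a) shows that
\begin{equation}\label{bounds}
 0\le h_n\le h_n+h_{n-1}<2^{-9},\qquad \tfrac12<\gamma_n<2,\qquad
 0<x_{n+1}<\tfrac12x_n .
\end{equation}
\end{remark}

\begin{proof}[Proof of Proposition~\ref{numbers}]
Suppose that $h_0,\dots,h_{n+1}$ have been chosen and satisfy (a). We look for
$$
 h_{n+2}=h_n+\tau\qquad\text{with}\qquad 2^{-n-11}\le\tau\le2^{-n-10}
$$
such that (b) holds for $n$. Any such $\tau$ gives (a) for $n+1$, so we may
use \eqref{bounds}. Put
$$
 q=\Bigl\lceil\frac{h_{n+1}-h_{n-1}}{x_n}\Bigr\rceil,\qquad
 E=(q+1)x_n-(h_{n+1}-h_{n-1}),\qquad u=2^{-k_{n+1}}\gamma_n .
$$
Then
$$
 q>2^{2n+10},\qquad x_n\le E<2x_n,\qquad u<x_n<32u .
$$
Since $k_{n+1}\equiv n\pmod2$, all numbers $4^{-j}u$ with $j\ge0$ are allowed
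as values of $y_i$. Also $\gamma_{n+2}=\gamma_n+\tau$, so
$x_{n+1}=u(1+\tau/\gamma_n)$. It is therefore enough to choose $\tau$ so that
$$
 \theta(\tau)=\frac{E-x_{n+1}}u=\frac Eu-1-\frac\tau{\gamma_n}
$$
is a sum of exactly $q$ terms $4^{-j}$ with $j\ge0$.

As $\tau$ varies, $\theta(\tau)$ covers a subinterval of $(0,64)$ of length
greater than $2^{-n-12}$. With $L=n+7$, the number $4^L\theta(\tau)$ thus
covers an interval of length greater than $3$. Choose $\tau$ so that
$4^L\theta(\tau)$ is an integer $M\equiv q\pmod 3$. This $\tau$ is rational.

Write the integer part of $\theta(\tau)$ as a sum of ones, and expand its
fractional part in base $4$. This expresses $\theta(\tau)$ as a sum of $q_0$
terms $4^{-j}$ with $0\le j\le L$, where
$$
 1\le q_0\le63+3L<q .
$$
Multiplying by $4^L$ and reducing modulo $3$ gives $q_0\equiv M\equiv q$.
Replacing a term $4^{-j}$ by four terms $4^{-j-1}$ increases the number of
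terms by $3$. After $(q-q_0)/3$ such replacements there are exactly $q$ terms.
\end{proof}

\section{The parameter $b$}

We now find a parameter for which the numbers of Section~3 are realized by
chains. Put
$$
 \rho_n=1-\e+h_n,\qquad \mu_n=h_n+h_{n-1}-\e,\qquad \Delta_n=D(0,-x_n).
$$
The sequence $\mu_n$ is strictly increasing, with $\mu_1=-\e$ and
$\mu_n<\eta$. Since $k_n\equiv n+1\pmod2$, Lemma~\ref{passage} gives passages
from the cells of $S(0,-x_n)$ to the cells of $S(c_{n+1},\rho_{n+1})$.

\begin{theorem}\label{parameter}
Suppose that $K$ is spherically complete. There is a parameter $b$, and for
each $n\ge2$ there are a cell $E_n$ of $S(c_n,\rho_n)$, a cell $U_n$ of
$S(0,-x_n)$, and a $b$-chain $\cC_n$, with the following properties.
\begin{itemize}
\item[(a)] The chain $\cC_n$ goes from $D(c_n,\rho_n-x_{n-1}+x_n)\subset O$ to
$\Delta_{n-1}$ and has depth $\mu_n-x_{n-1}+x_n$.
\item[(b)] Its restriction to $E_n$ ends at $\Delta_n$, and its restriction to
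$D(c_n,\rho_n)$ ends at $U_n$.
\item[(c)] The passage from $U_n$ ends at $E_{n+1}$.
\end{itemize}
\end{theorem}

The proof uses the following lemma, which says how much the parameter can move
without disturbing a chain, and what can be achieved by moving it.

\begin{lemma}\label{steer}
Let $B_0,\dots,B_\ell$ be a $b$-chain of depth $\mu$.
\begin{itemize}
\item[(a)] It is a $b'$-chain for every parameter $b'$ with $v(b'-b)>\mu$.
\item[(b)] Suppose that it is regular and that $\mu\ge-\e$. For any $z\in B_0$
and $w\in B_\ell$ there is a parameter $b'\in D(b,\mu)$ with
$g_{b'}^\ell(z)=w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only the marked steps depend on the parameter. At a marked index $i$ the
image is translated by $b'-b$, and this translation preserves $B_i$.

(b) Every element of $D(b,\mu)$ is a parameter. By (a), the function
$\phi(b')=g_{b'}^\ell(z)$ on $D(b,\mu)$ is given by one rational function of
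$b'$, and its values lie in $B_\ell$. Take distinct $b',b''\in D(b,\mu)$. Let
$z_i'$ and $z_i''$ be the corresponding orbits of $z$, and put
$$
 \nu=v(b'-b''),\qquad e_i=v(z_i'-z_i'')-r(B_i).
$$
Then $e_0=\infty$, and $e_i=e_{i-1}$ if $i$ is not marked. If $i$ is marked,
then
$$
 z_i'-z_i''=(z'_{i-1}-z''_{i-1})/t+(b'-b'').
$$
Hence $e_i\ge\min\{e_{i-1},\,\nu-r(B_i)\}$, with equality when the two entries
differ.

Let $j$ be the unique marked index with $r(B_j)=\mu$. At every other marked
index we have $\nu-r(B_i)>\nu-\mu$. Therefore $e_i>\nu-\mu$ for $i<j$, and
$e_i=\nu-\mu$ for $i\ge j$. In particular,
$$
 v(\phi(b')-\phi(b''))=v(b'-b'')+r(B_\ell)-\mu .
$$
By (F1), the image of $\phi$ is a disc of level $r(B_\ell)$. It is contained
in $B_\ell$, so it equals $B_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parameter}]
By induction on $n\ge1$ we construct a parameter $b_n$ and three
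$b_n$-chains:
\begin{itemize}
\item a regular chain $\cX_n$ of depth $\mu_n$ from $D(c_{n+1},\rho_{n-1})$ to
$\Delta_n$;
\item a chain $\cY_n$ of depth $\mu_n$ from a cell $E_n$ of $S(c_n,\rho_n)$ to
$\Delta_n$;
\item a chain $\cZ_n$ of depth $\mu_n$ from $D(c_n,\rho_n)$ to a cell $U_n$ of
$S(0,-x_n)$.
\end{itemize}
For $n=1$ take $b_1=-a/t$. Recall that $c_1=0$, $c_2=a$,
$\rho_0=\rho_1=1-\e$ and $x_1=\e$. We may use the chains of length one
$$
 \cX_1=\cY_1:\ D(a,1-\e),\ D(0,-\e),\qquad\quad
 \cZ_1:\ D(0,1-\e),\ D(b_1,-\e).
$$

Suppose that stage $n$ has been reached. We will change the parameter finitely
many times, each time by an element of valuation greater than $\mu_n$. By
Lemma~\ref{steer}(a), these changes do not affect $\cY_n$ or $\cZ_n$.

\smallskip
\emph{Step 1: the detours.} Let $y_1,\dots,y_q$ be as in
Proposition~\ref{numbers}(b), and put $\sigma_m=\sum_{i\le m}(x_n-y_i)$. We
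claim that for each $m=0,\dots,q$, after changing the parameter, there is a
regular chain of depth $\mu_n+\sigma_m$ from
$D(c_{n+1},\rho_{n-1}+\sigma_m)$ to $\Delta_n$.

For $m=0$ this is $\cX_n$. Suppose that such a chain $\cX$ is given for some
$m<q$, and let $y=y_{m+1}$. By Lemma~\ref{passage}, applied with $h=h_n$,
there is a passage from some cell $V$ of $S(0,-y)$ to $E_n$. Since $y<x_n$, we
have $V\subset\Delta_n$. Using Lemma~\ref{steer}(b), change the parameter by
an element of valuation greater than $\mu_n+\sigma_m$ so that $\cX$ carries
the point $c_{n+1}$ into $V$.

Restrict $\cX$ to $D(c_{n+1},\rho_{n-1}+\sigma_{m+1})$. All levels rise by
$x_n-y$. The restricted chain is thus regular of depth $\mu_n+\sigma_{m+1}$.
Its last disc has level $-y$ and meets $V$, so it is $V$. Now append the
passage from $V$ to $E_n$, followed by $\cY_n$. The appended part has depth
$\mu_n<\mu_n+\sigma_{m+1}$, so the result is still regular of depth
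$\mu_n+\sigma_{m+1}$. It ends at $\Delta_n$, which proves the claim.

Let $\cC_{n+1}$ be the chain obtained for $m=q$. Equation \eqref{budget} gives
$$
 \rho_{n-1}+\sigma_q=\rho_{n+1}-x_n+x_{n+1},\qquad
 \mu_n+\sigma_q=\mu_{n+1}-x_n+x_{n+1}.
$$
Hence $\cC_{n+1}$ has the first disc, last disc and depth required in (a).

\smallskip
\emph{Step 2: the next circle.} Let $E_{n+1}$ be the cell of
$S(c_{n+1},\rho_{n+1})$ at which the passage from $U_n$ ends. It lies in the
first disc of $\cC_{n+1}$, because $x_{n+1}<x_n$. Apply Lemma~\ref{steer}(b)
once more, so that $\cC_{n+1}$ carries some point of $E_{n+1}$ to $0$. Call
the resulting parameter $b_{n+1}$.

Let $\cY_{n+1}$ and $\cZ_{n+1}$ be the restrictions of $\cC_{n+1}$ to
$E_{n+1}$ and to $D(c_{n+1},\rho_{n+1})$. Both are regular of depth
$\mu_{n+1}$ and end at discs of level $-x_{n+1}$. The last disc of $\cY_{n+1}$
contains $0$, so it is $\Delta_{n+1}$. Every $z\in E_{n+1}$ satisfies
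$v(z-c_{n+1})=\rho_{n+1}$. By (F1), the image of $c_{n+1}$ therefore has
valuation exactly $-x_{n+1}$. So $\cZ_{n+1}$ ends at a cell $U_{n+1}$ of
$S(0,-x_{n+1})$.

Define $\cX_{n+1}$ by joining $\cZ_n$, the passage from $U_n$ to $E_{n+1}$,
and $\cY_{n+1}$. It starts at $D(c_n,\rho_n)=D(c_{n+2},\rho_n)$, and it is
regular of depth $\mu_{n+1}$ because $\mu_n<\mu_{n+1}$. This completes the
induction.

\smallskip
\emph{Step 3: the limit.} We have $v(b_{n+1}-b_n)>\mu_n$, so the discs
$D(b_n,\mu_n)$ decrease. Spherical completeness provides an element $b$ that
lies in all of them. By Lemma~\ref{steer}(a), the chains $\cC_n$, $\cY_n$ and
$\cZ_n$ are $b$-chains for all $n\ge2$. This gives (a) and (b), and (c) is the
definition of $E_{n+1}$.
\end{proof}

\section{The point $\zeta(0,-x_2)$ is a wandering branch point}

We assume from now on that $K$ is spherically complete, and we fix the
parameter $b$ of Theorem~\ref{parameter}. Put $\xi_n=\zeta(0,-x_n)$. In view
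of Proposition~\ref{follow}, the following result proves Theorem~\ref{main}.

\begin{theorem}\label{wander}
Every rational map $f$ that follows $g_b$ satisfies (a) and (b) of
Theorem~\ref{main} with $\xi=\xi_2$.
\end{theorem}

We first compute the action of $f$ on directions. For $n\ge2$ choose
$u_n\in U_n$. For $w\in\tilde K$, let $W_n(w)$ be the disc of all $z$ such
that $z/u_n$ is integral with residue $w$. Thus $W_n(0)=\Delta_n$ and
$W_n(1)=U_n$, and the discs $W_n(w)$ with $w\ne0$ are the cells of
$S(0,-x_n)$. We use the same symbols for the corresponding directions at
$\xi_n$.

\begin{lemma}\label{tangent}
Let $f$ follow $g_b$, and let $n\ge2$. There is an integer $N_n\ge k_n$ such
that, for every $w\in\tilde K^*$, the iterate $f^{N_n}$ maps $W_n(w)$
isomorphically onto
$$
 W_{n+1}\bigl(1-w^{-2^{k_n}}\bigr).
$$
The earlier images of $W_n(w)$ are discs contained in $A\cup P\cup O$.
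\end{lemma}

\begin{proof}
Take the passage from $W_n(w)$ to a cell of $S(c_{n+1},\rho_{n+1})$, and join
to it the restriction of $\cC_{n+1}$ to that cell. We obtain a $b$-chain of
depth $\mu_{n+1}<\eta$ whose length $N_n$ does not depend on $w$. By
Lemma~\ref{shadow}, the map $f$ moves $W_n(w)$ along this chain.

It remains to identify the last disc, which has level $-x_{n+1}$. On cells the
passage acts as $z\mapsto c_{n+1}+\kappa z^{-2^{k_n}}$. The chain $\cC_{n+1}$
carries $c_{n+1}$ into $W_{n+1}(1)$. By the last assertion of (F1), it acts on
the cells of $S(c_{n+1},\rho_{n+1})$ by an affine map. So the last disc is
$$
 W_{n+1}\bigl(1+\kappa'w^{-2^{k_n}}\bigr)
$$
for some $\kappa'\in\tilde K^*$ independent of $w$. When $w=1$,
Theorem~\ref{parameter}(b,c) says that the last disc is $W_{n+1}(0)$. Hence
$\kappa'=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wander}]
(a) Lemma~\ref{tangent} and (F1) show that $f^{N_n}(\xi_n)=\xi_{n+1}$. The
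points $\xi_n$ are distinct, so $\xi_2$ is not preperiodic.

The region $A$ contains the unit circle, so the reduction of $f$ is $z^{-2}$.
By (F4), the point $\zeta(0,0)$ belongs to $J(f)$. It lies in the direction
$W_{n+1}(0)$, because $x_{n+1}>0$. Lemma~\ref{tangent} now shows that $W_n(w)$
is a Julia direction whenever $w^{2^{k_n}}=1$. Since $p\ne2$, there are
therefore at least $2^{k_n}$ Julia directions at $\xi_n$.

By (F3) and the total invariance of $J(f)$, any point has at least as many
Julia directions as its image. Every point in the orbit of $\xi_2$ is mapped
to $\xi_n$ by some iterate for all large $n$. Hence every such point has
infinitely many Julia directions. A neighborhood of a point contains all but
finitely many of its directions, and $J(f)$ is closed, so these points lie in
$J(f)$.

(b) Let $F$ be the prime field of $\tilde K$. Choose $w_2\in\tilde K$ of
degree $3$ over $F$, and define
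$$
 w_{n+1}=1-w_n^{-2^{k_n}}\qquad(n\ge2).
$$
The field $F(w_n)$ is obtained from $F(w_{n+1})$ by successively adjoining
square roots, so the degree of this extension is a power of $2$. It follows by
induction that every $w_n$ has degree $3$ over $F$. In particular no $w_n$
vanishes, and the recursion never breaks down.

Let $W$ be the direction $W_2(w_2)$. By Lemma~\ref{tangent}, all forward
images of $W$ lie in the Berkovich disc of $D(0,-1)$. Hence $W$ is contained
in the Fatou set. It is connected and open, and its boundary point $\xi_2$ is
in $J(f)$, so it is a Fatou component. The same holds for its images
$W_n(w_n)$. These have distinct boundary points, so $W$ is a wandering domain,
and it is essential by (a).

Finally, let $z$ be a point of $W$, and extend $v$ continuously to the
Berkovich line. Fix $i\ge0$. For all large even $n$, the passage from
$W_n(w_n)$ contains a disc on which $v$ equals $(-1/2)^i\gamma_{n+1}$. As
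$n\to\infty$ through even values, $\gamma_{n+1}$ increases to a positive limit
$\gamma$. Thus each of the infinitely many numbers $(-1/2)^i\gamma$ is an
accumulation value of the sequence $v(f^m(z))$. The orbit of $z$ therefore
cannot converge to a periodic orbit.
\end{proof}

\section{The critical points of $f_b$}

In this final section we assume that $p\ne2,3$ and complete the proof of
Theorem~\ref{quartic}. The points $0$ and $a$ are not themselves critical, but
we will see that each of them shadows three of the six critical orbits.

\begin{lemma}\label{fatou}
If $f$ follows $g_b$, then the discs $D(0,1+\eta)$ and $D(a,1+\eta)$ lie in
the Fatou set of $f$.
\end{lemma}

\begin{proof}
Let $c\in\{0,a\}$, and take any $n\ge2$ with $c_n=c$. Since $\rho_n<1+\eta$,
we have $D(c,1+\eta)\subset D(c_n,\rho_n)$. Restrict $\cC_n$ to
$D(c_n,\rho_n)$ and append the passage from $U_n$. This gives a chain of depth
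$\mu_n<\eta$ and length at least $k_n$. By Lemma~\ref{shadow}, the first $k_n$
images of $D(c,1+\eta)$ under $f$ lie in $D(0,-1)$. As $n$ may be arbitrarily
large, the lemma follows from (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quartic}]
A quartic map is tame when $p\ne2,3$. By Proposition~\ref{follow}(a) and
Theorem~\ref{wander}, only the assertion about critical points remains to be
proved. The numerator of $f_b'$ is
$$
 (t-3btz^2-2z^3)(1+sz)^2+as(z^3+t)^2 .
$$
It has degree $6$, so its roots account for all critical points. Its Newton
polygon has vertices
$$
 (0,1),\qquad(3,0),\qquad\bigl(6,\tfrac{19}{12}-\e\bigr),
$$
and the points given by the other four coefficients lie strictly above the
polygon.

Three of the roots have $v(z)=1/3$, and for these $z^3/t$ has residue $1/2$.
Since $p\ne3$, we get $v(z^3+t)=1$. Hence $w=f_b(z)$ has valuation $-2/3$. In
the identity
$$
 f_b(w)-a=\frac{w+bt}{w^3+t}-\frac a{1+sw},
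$$
the two terms on the right have valuations $\frac43$ and $\frac{13}{12}-\e$.
Therefore $f_b^2(z)\in D(a,1+\eta)$.

The other three roots have $v(z)=-\frac{19}{36}+\frac\e3$. At such a point,
both summands in \eqref{family} have valuation $\frac{19}{18}-\frac{2\e}3$.
Therefore $f_b(z)\in D(0,1+\eta)$.

The critical points depend continuously on the map. So for every quartic $f$
near $f_b$, each critical point enters $D(0,1+\eta)\cup D(a,1+\eta)$ in at
most two steps. By Lemma~\ref{fatou}, all of the critical points lie in the
Fatou set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M. Arfeux and G. Cui,
\emph{Arbitrary large number of non trivial rescaling limits},
arXiv:1606.09574.

\bibitem{B1} R. L. Benedetto,
\emph{$p$-adic dynamics and Sullivan's no wandering domains theorem},
Compositio Math. \textbf{122} (2000), 281--298.

\bibitem{B2} R. L. Benedetto,
\emph{Examples of wandering domains in $p$-adic polynomial dynamics},
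C. R. Math. Acad. Sci. Paris \textbf{335} (2002), 615--620.

\bibitem{B3} R. L. Benedetto,
\emph{Wandering domains and nontrivial reduction in non-archimedean dynamics},
Illinois J. Math. \textbf{49} (2005), 167--193.

\bibitem{B4} R. L. Benedetto,
\emph{Dynamics in One Non-Archimedean Variable},
Graduate Studies in Mathematics, vol. 198, Amer. Math. Soc., 2019.

\bibitem{BO} A. Blokh and L. Oversteegen,
\emph{Wandering triangles exist},
C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 365--370.

\bibitem{CPY} G. Cui, W. Peng and L. Yang,
\emph{Wandering Julia components of cubic rational maps},
arXiv:2308.15125.

\bibitem{FG} C. Favre and C. Gong,
\emph{Generalized rescaling limits of a sequence of rational maps},
arXiv:2605.10131.

\bibitem{GXY} Y. Gao, L. Xu and L. Yang,
\emph{Non-recurrent rational maps with disconnected Julia set},
arXiv:2509.06645.

\bibitem{Lu} Y. Luo,
\emph{On hyperbolic rational maps with finitely connected Fatou sets},
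arXiv:2004.02797.

\bibitem{PT} K. Pilgrim and Tan Lei,
\emph{Rational maps with disconnected Julia set},
Ast\'erisque \textbf{261} (2000), 349--384.

\bibitem{Su} D. Sullivan,
\emph{Quasiconformal homeomorphisms and dynamics I. Solution of the
Fatou--Julia problem on wandering domains},
Ann. of Math. \textbf{122} (1985), 401--418.

\bibitem{Tr} E. Trucco,
\emph{Wandering Fatou components and algebraic Julia sets},
Bull. Soc. Math. France \textbf{142} (2014), 411--464.

\end{thebibliography}

\end{document}
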